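\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\conv}{\!\downarrow}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Omniscient Oracles]{Omniscient Oracles for Behaviourally Correct Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oracle is omniscient for a learning criterion if it computes a learner
that succeeds on all computable functions. For explanatory learning,
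Adleman and Blum showed that these are the high oracles. For behaviourally
correct learning, a characterization has been missing since the early 1990s.
We show that no characterization is logically simpler than the definition:
the class of omniscient oracles is $\Sigma^0_5$ and not $\Pi^0_5$. The same
holds for teams of learners and for learning with anomalies. We also give
an exact criterion in terms of isolated points of $\Pi^0_1$ classes.
\end{abstract}

\maketitle

\section{Introduction}

Inductive inference asks when a program for a computable function can be
found from a growing table of its values. Under the two basic criteria of
success, due to Gold~\cite{Gold} and B\=arzdi\c{n}\v{s}~\cite{Barzdins}, no
computable learner succeeds on all computable functions; see Case and
Smith~\cite{CaseSmith}. This paper is about the oracles that make
such a learner possible.

A \emph{learner} is a total function $M\colon\omega^{<\omega}\to\omega$, whose
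values are read as oracle-free programs. It \emph{EX-learns} $f$ if
the sequence $M(f\res n)$ converges to a program for $f$. It
\emph{BC-learns} $f$ if $M(f\res n)$ is a program for $f$ for almost all $n$.
Here the program may keep changing. More generally, $M$ \emph{BC-learns $f$
with $m$ anomalies} if, for almost all $n$, the program $M(f\res n)$ computes
$f(x)$ for all but at most $m$ arguments~$x$.

\begin{definition}
An oracle is \emph{BC-omniscient} if it computes a learner that BC-learns
every computable function, and similarly for EX. We write
$\Om\subseteq 2^\omega$ for the class of BC-omniscient oracles.

For $k\geq1$ and $m\geq0$, the class $\Om_{k,m}$ consists of the oracles
that compute $k$ learners such that every computable function is BC-learned
with $m$ anomalies by at least one of them. Thus
$\Om=\Om_{1,0}\subseteq\Om_{k,m}$.
\end{definition}

For EX the omniscient oracles form a familiar class.

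\begin{theorem}[Adleman and Blum \cite{AdlemanBlum}, Martin \cite{Martin}]\label{thm:high}
An oracle $A$ is EX-omniscient if and only if it is high, that is,
$\emptyset''\leq_T A'$. This holds if and only if $A$ computes a function
that dominates every computable function.
\end{theorem}

Cholak et al.~\cite{Cholak} showed that a c.e.\ set is BC-omniscient if and
only if it is high, and suggested that this might be true of all sets.
Fortnow et al.~\cite{Fortnow} refuted the suggestion by constructing a low
BC-omniscient set. Their paper and that of Kummer and
Stephan~\cite{KummerStephan} determine the omniscient oracles for a number
of other criteria, but leave $\Om$ uncharacterized. To our knowledge no
characterization has been published since.

A request for a characterization is informal. A standard way to make it
precise is to ask for an equivalent condition of lower logical complexity
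than the definition, as Goncharov and Knight~\cite{GoncharovKnight} do for
classes of computable structures. Theorem~\ref{thm:high} passes this test,
since the definition of EX-omniscience is $\Sigma^0_5$ while computing a
dominant function is $\Sigma^0_4$. The other usual notions of computational
strength are $\Sigma^0_4$ as well. Examples are having PA degree, and
computing a diagonally noncomputable function, a Martin-L\"of random set, or
an r-cohesive set. We prove that for BC the problem, so understood, has a
negative solution.

\begin{theorem}\label{thm:main}
For all $k\geq1$ and $m\geq0$, the class $\Om_{k,m}$ is $\Sigma^0_5$ and not
$\Pi^0_5$. Moreover:
\begin{enumerate}[label={\rm(\roman*)}]
\item There is an oracle that lies in no $\Om_{k,m}$, but lies in every
$\Sigma^0_4$ class that includes $\Om$.
\item There is an $A\in\Om$ such that every $\Sigma^0_4$ class containing $A$
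has a member that lies in no $\Om_{k,m}$.
\end{enumerate}
\end{theorem}

So all $\Sigma^0_4$ necessary conditions for BC-omniscience, taken together,
are not sufficient, and the $\Sigma^0_4$ sufficient conditions do not
exhaust~$\Om$. In particular, no Boolean combination of highness and the
notions listed above describes~$\Om$. The theorem does leave room for other
$\Sigma^0_5$ descriptions, and Section~\ref{sec:isolated} gives one that does
not mention learning.

The proof uses one forcing notion in two ways. Its conditions are of Mathias
type, with reservoirs that are large in a sense defined in
Section~\ref{sec:large}. If all large reservoirs are allowed, generic oracles
are not omniscient (Section~\ref{sec:generic}). If reservoirs may only be cut
down by sets from a Scott set that contains $\emptyset'$ but not
$\emptyset''$, generic oracles are omniscient. Yet every $\Pi^0_3$ property
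of the second kind of generic can be forced for the first kind
(Section~\ref{sec:scott}).

Several ingredients have precedents. Mathias forcing over a Scott set is
familiar from Cholak, Jockusch and Slaman~\cite{CJS}, and Mathias forcing with
$F_\sigma$ notions of largeness from Dorais~\cite{Dorais}.
Lemma~\ref{lem:nothigh} is a jump cone avoidance result of the kind that Monin
and Patey~\cite{MoninPatey} proved for the pigeonhole principle. A Scott set
too weak to decide totality is used, for a different purpose, by Lutz, Shafer
and Terwijn~\cite[Section~4]{LST}.

All arithmetical classes are lightface. We write $\varphi_e$, $W_e$ and $P_e$
for the standard numberings of the partial computable functions, the c.e.\
sets and the $\Pi^0_1$ subclasses of $2^\omega$, and $\Phi_e^X$, $W^X_e$ for
the relativized versions of the first two. A computation with a finite oracle
diverges if it makes a query outside that oracle. The initial segment relation
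is $\sqsubseteq$, and $[\alpha]$ is the set of $X\in2^\omega$ that extend
$\alpha$. A function used as an oracle is identified with its graph. A
\emph{Scott set} is a Turing ideal $\Sc$ such that for all $Z\in\Sc$, every
nonempty $\Pi^0_1(Z)$ subclass of $2^\omega$ has a member in~$\Sc$.

\section{Isolated points}\label{sec:isolated}

We begin with the upper bound.

\begin{proposition}\label{prop:upper}
Each class $\Om_{k,m}$ is $\Sigma^0_5$.
\end{proposition}
\begin{proof}
The statement that program $p$ computes $\varphi_i$ with at most $m$ anomalies
is $\Pi^0_2$, since it says that among any $m+1$ arguments there is one on
which $\varphi_p$ and $\varphi_i$ converge and agree. Hence, for total
$\Phi^A_e$ and $\varphi_i$, the statement that $\Phi_e^A$ BC-learns
$\varphi_i$ with $m$ anomalies is $\Sigma^0_3$. Now $A\in\Om_{k,m}$ if and only
if there are $e_1,\dots,e_k$ such that all $\Phi^A_{e_t}$ are total and, for
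every $i$, either $\varphi_i$ is not total or this $\Sigma^0_3$ statement holds
for some~$e_t$.
\end{proof}

The next criterion is our tool for showing that an oracle is omniscient.
Taking $\beta$ to be the empty string gives the description announced in the
introduction. The proof is a form of the amalgamation technique,
cf.~\cite{CaseSmith}.

\begin{theorem}\label{thm:criterion}
Let $\beta$ be a binary string. An oracle $A$ is BC-omniscient if and only if
there is an $A$-c.e.\ set $I$ such that every computable $X\in[\beta]$
\begin{enumerate}[label={\rm(\alph*)}]
\item belongs to $P_i$ for all but finitely many $i\in I$, and
\item is an isolated point of $P_i$ for some $i\in I$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $M\leq_T A$ BC-learns all computable functions. For each binary
string $\alpha$, put into $I$ one index of the $\Pi^0_1$ class
\[
Q_\alpha=\{X : \alpha\not\sqsubseteq X,\text{ or $X$ agrees with
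$\varphi_{M(\alpha)}$ wherever the latter converges}\}.
\]
Let $X$ be computable. If $X\notin Q_\alpha$, then $\alpha\sqsubseteq X$ and
$M(\alpha)$ is not a program for $X$. This happens for only finitely
many~$\alpha$. If $\alpha\sqsubseteq X$ is long enough, then
$Q_\alpha\cap[\alpha]=\{X\}$.

Conversely, let $I$ be given. For a finite or infinite sequence $f$ of numbers,
let $\hat f=\beta\,0^{f(0)}1\,0^{f(1)}1\cdots$. On input $\zeta$ of length $n$,
the learner enumerates $I$ for $n$ steps, and discards those $i$ for which
$P_i\cap[\hat\zeta]$ is seen to be empty within $n$ steps. Let $Q$ be the
intersection of $[\hat\zeta]$ with the remaining classes $P_i$. By compactness,
an index of $Q$ effectively yields an oracle-free program that computes $f$
whenever $Q=\{\hat f\}$. The learner outputs this program.

Let $f$ be computable and $\zeta=f\res n$ with $n$ large. The finitely many
$i\in I$ with $\hat f\notin P_i$ are then discarded. Also, some $i$ with
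$P_i\cap[\hat\zeta]=\{\hat f\}$ has been enumerated, and it is not discarded.
Hence $Q=\{\hat f\}$.
\end{proof}

\section{Large sets}\label{sec:large}

An \emph{item} is a pair $j=\la\alpha,a\ra$, where $\alpha$ is a binary string,
called the \emph{base} of $j$, and $a\in\omega$. We identify items with natural
numbers. Each item has a \emph{guess} $u_j=\bigcup_s u_{j,s}$, a finite or
infinite binary sequence that is built in stages. We start with
$u_{j,0}=\alpha$. If $\varphi_a(|u_{j,s}|)$ halts within $s$ steps with value
$0$ or $1$, and $j$ has not been \emph{frozen} by the end of stage $s$, we
append this value to obtain $u_{j,s+1}$. Otherwise $u_{j,s+1}=u_{j,s}$. The
computable procedure that freezes items is given in Lemma~\ref{lem:freeze}.

A sequence $X\in2^\omega$ \emph{refutes} $j$ if it extends the base of $j$ but
$u_j\not\sqsubseteq X$. It \emph{refutes $j$ at stage $s$} if the same holds
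with $u_{j,s}$ in place of $u_j$. The sequences that do not refute $j$ form a
$\Pi^0_1$ class $R_j$, uniformly in $j$. If $u_j$ is infinite, it is an
isolated point of~$R_j$.

\begin{definition}
Let $q\geq1$. A set $L$ of items is \emph{$q$-large} if there are
\emph{witnesses} $X_1,\dots,X_q\in2^\omega$ such that $L$ contains every item
$j$ whose base has length at least $q$ and which satisfies one of the
following:
\begin{enumerate}[label={\rm(L\arabic*)}]
\item no $X_t$ extends the base of $j$;
\item $u_j$ is finite and no $X_t$ refutes $j$.
\end{enumerate}
A set is \emph{large} if it is $q$-large for some $q$.
\end{definition}

\begin{lemma}\label{lem:large}
\begin{enumerate}[label={\rm(\roman*)}]
\item A $q$-large set is $p$-large for all $p\geq q$. The intersection of two
large sets is large.
\item For every large $L$ there is a string $\beta$ such that $L$ contains all
items whose base extends $\beta$.
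\item The $q$-large sets form a $\Pi^0_1(\emptyset')$ subclass of $2^\omega$,
uniformly in~$q$. In particular this class is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), repeat or combine witnesses. For (ii), take a string of length $q$
that none of the $q$ witnesses extends. For (iii), note that for a finite
string $\upsilon$ the relation $u_j=\upsilon$ is decidable in $\emptyset'$. So
the definition imposes a $\emptyset'$-c.e.\ list of clopen requirements on
$(L,X_1,\dots,X_q)$. By compactness, the projection of the resulting class to
the first coordinate is $\Pi^0_1(\emptyset')$.
\end{proof}

A \emph{family} is a set of finite sequences of items. A sequence is
\emph{from} $L$ if all its entries lie in $L$. We say that $L$ \emph{avoids} a
family $\E$ if no member of $\E$ is from $L$, and that $\E$ is
\emph{avoidable} if some large set avoids it. Let
$\E_{i,r}=\{\tau:\la r,\tau\ra\in W_i\}$.

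The purpose of freezing is to make unavoidability visible at a finite stage.
As in Post's construction of a simple set, each requirement acts at most once
and leaves small objects alone.

\begin{lemma}\label{lem:freeze}
Items can be frozen by a computable procedure in such a way that only finitely
many items with any given base are frozen, and there is a partial computable
function $\rho$ with the following properties for all $i$ and $q\geq1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\rho(i,q)=r$, then no $q$-large set avoids $\E_{i,r}$.
\item If $\rho(i,q)$ is undefined, then there is a $p$ such that, for every
$r$, some $p$-large set avoids $\E_{i,r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a computable injection $(i,q)\mapsto p(i,q)$ with $p(i,q)\geq q$. At stage
$s$, consider each pair $(i,q)$ with $i,p(i,q)\leq s$ for which $\rho(i,q)$ is
not yet defined. Write $p=p(i,q)$. For $r\leq s$, let $D_r$ be the finite set
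of those sequences enumerated into $\E_{i,r}$ by stage $s$ all of whose entries
have bases of length at least $p$. Call $r$ \emph{blocked} if there are
$X_1,\dots,X_q\in 2^\omega$ such that every member of $D_r$ has an entry that
some $X_t$ refutes at stage $s$. This is decidable, as only finitely many bits
of the $X_t$ matter. If some $r\leq s$ is not blocked, let $\rho(i,q)$ be the
least such $r$, and freeze all entries of all members of~$D_r$.

An item with base $\alpha$ can be frozen only by the finitely many pairs with
$p(i,q)\leq|\alpha|$. Each of them acts at most once and freezes finitely many
items.

(i) Suppose that $\rho(i,q)=r$ is defined at stage $s$, and let $L$ be
$q$-large with witnesses $X_1,\dots,X_q$. Since $r$ was not blocked, some
$\tau\in D_r$ has no entry that is refuted by a witness at stage $s$. Every
entry $j$ of $\tau$ is frozen, so $u_j=u_{j,s}$ and (L2) holds. Its base has
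length at least $p\geq q$. Hence $\tau$ is from~$L$.

(ii) Fix $r$. At every sufficiently late stage $s$, the number $r$ is blocked
by some $X^s_1,\dots,X^s_q$. Let $L_s$ be the set of items with base of length
at least $p$ that no $X^s_t$ refutes at stage $s$. Then $L_s$ is $p$-large,
with these witnesses suitably repeated. It avoids the part of $\E_{i,r}$
enumerated by stage $s$. The limit of a convergent subsequence of $(L_s)$ is
therefore $p$-large and avoids~$\E_{i,r}$.
\end{proof}

From now on this freezing procedure is fixed.

\begin{lemma}\label{lem:definable}
\begin{enumerate}[label={\rm(\roman*)}]
\item For c.e.\ families, avoidability is a $\emptyset'$-c.e.\ property of the
index.
\item For $\emptyset'$-c.e.\ families $\E$, the statement that no $q$-large set
avoids $\E$ is $\emptyset'$-c.e., uniformly in $q$ and the index of $\E$.
\item If a $\emptyset'$-c.e.\ family is avoidable, then every Scott set
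containing $\emptyset'$ contains a large set that avoids it.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), compute $i$ such that $\E_{i,r}$ is the given family for all $r$. By
Lemma~\ref{lem:freeze}, the family is avoidable if and only if $\rho(i,q)$ is
undefined for some $q\geq1$. Parts (ii) and (iii) hold because the $q$-large
sets that avoid a $\emptyset'$-c.e.\ family form, uniformly, a
$\Pi^0_1(\emptyset')$ class.
\end{proof}

We can now define the forcing. A \emph{condition} is a pair $(\sigma,L)$, where
the \emph{stem} $\sigma$ is a finite sequence of items and $L$ is large. There
is no restriction on the complexity of $L$. The \emph{extensions} of
$(\sigma,L)$ are the conditions $(\sigma\tau,L')$ with $\tau$ from $L$ and
$L'\subseteq L$. A function $G\in\omega^\omega$ \emph{satisfies} $(\sigma,L)$
if $\sigma\sqsubseteq G$ and all later entries of $G$ lie in~$L$.

Let $\PP$ be a set of conditions that is closed under lengthening the stem. A
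descending sequence in $\PP$ is \emph{$\PP$-generic} if, for each set $D$ in a
fixed countable collection of subsets of $\PP$, infinitely many of its terms
either lie in $D$ or have no extension in $D$. The collection consists of the
sets that occur in the proofs below, together with the sets that make the stems
grow. Such sequences exist, starting from any condition in $\PP$. The union of
the stems is a function that satisfies every term, and we call it
$\PP$-generic too. When $\PP$ is the set of all conditions, we just say
\emph{generic}.

\section{Generic oracles are not omniscient}\label{sec:generic}

Throughout this section $B$ is generic, and a \emph{term} is a term of the
sequence that defines $B$. We first show that $B$ is not high. We then use this
to construct computable functions on which given $B$-computable learners fail.

\begin{lemma}\label{lem:nothigh}
$B$ is not high.
\end{lemma}
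\begin{proof}
Say that a stem $\sigma$ \emph{admits} a binary string $\gamma$ if
$\Phi^\sigma_n(n)\conv$ whenever $\gamma(n)=1$, and the family
\[
\{\tau:\Phi_n^{\sigma\tau}(n)\conv\text{ for some $n$ with }\gamma(n)=0\}
\]
is avoidable. This relation is $\emptyset'$-c.e.\ by
Lemma~\ref{lem:definable}(i). If $\sigma$ admits $\gamma$, then every condition
with stem $\sigma$ has an extension such that $\gamma\sqsubseteq G'$ for all
$G$ that satisfy it. Conversely, each $\gamma\sqsubseteq B'$ is admitted by the
stems of all sufficiently late terms. Indeed, if $n\notin B'$, then by
genericity all late terms have no extension whose stem makes $\Phi_n(n)$
converge.

Fix a Turing functional $\Psi$, and consider the uniformly $\emptyset'$-c.e.\
families
\[
\F(\sigma,x,v)=\{\tau:\sigma\tau\text{ admits some $\gamma$ with }
\Psi^\gamma(x)\conv\,=v\}.
\]
Let $D$ be the set of conditions $(\sigma,L)$ such that either
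$\Psi^{G'}\neq\emptyset''$ for all $G$ satisfying $(\sigma,L)$, or $L$ avoids
$\F(\sigma,x,\emptyset''(x))$ for some $x$. By the previous paragraph, if some
term lies in $D$ then $\Psi^{B'}\neq\emptyset''$. So it suffices to show that
$D$ is dense.

Let $(\sigma,L)$ be a condition with $L$ $q$-large. By
Lemma~\ref{lem:definable}(ii), the set
\[
T=\{(x,v):\text{no $q$-large set avoids }\F(\sigma,x,v)\}
\]
is $\emptyset'$-c.e. So it is not the graph of the characteristic function
of~$\emptyset''$. If $T$ contains a pair $(x,v)$ with $v\neq\emptyset''(x)$,
there is a $\tau\in\F(\sigma,x,v)$ from $L$. Then $(\sigma\tau,L)$ has an
extension that ensures $\Psi^{G'}(x)=v$, and this extension lies in $D$.
Otherwise $(x,\emptyset''(x))\notin T$ for some $x$. Then some large $L'$
avoids $\F(\sigma,x,\emptyset''(x))$, and $(\sigma,L\cap L')\in D$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $I\subseteq\omega^2$ be $B$-c.e., and put
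$V_b=\bigcup\{W_i:(b,i)\in I\}$. Suppose that for every $b$ there is a pair
$(b,i)\in I$ with $W_i$ cofinite. Then there is a strictly increasing computable
function $h$ such that $h(n+1)\in V_{h(n)}$ for infinitely many~$n$.
\end{lemma}
\begin{proof}
Let $I=W^B_e$, and define the families
\begin{align*}
\E(\sigma,b,x)&=\{\tau: x\in W_i\text{ for some }(b,i)\in W_e^{\sigma\tau}\},\\
\E^*(\sigma,b)&=\{\tau: W_i\text{ is cofinite for some }(b,i)\in W_e^{\sigma\tau}\}.
\end{align*}
Apply Lemma~\ref{lem:freeze} to the sequence $(\E(\sigma,b,x))_{x>b}$ with
$q=b+1$. This gives a partial computable function $\theta(\sigma,b)>b$ such
that
\begin{equation}\label{eq:theta}
\theta(\sigma,b)=x\ \Longrightarrow\
\text{no $(b+1)$-large set avoids }\E(\sigma,b,x).
\end{equation}
If $\theta(\sigma,b)$ is undefined, there are a number $p$ and $p$-large sets
$L_x$ avoiding $\E(\sigma,b,x)$, for all $x>b$. Every member of
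$\E^*(\sigma,b)$ lies in $\E(\sigma,b,x)$ for almost all $x$. So the limit of a
convergent subsequence of $(L_x)$ is a large set that avoids $\E^*(\sigma,b)$.

By the hypothesis on $I$, no term $(\sigma,L)$ has the property that $L$ avoids
$\E^*(\sigma,b)$ for some $b$. By genericity, some term $(\sigma_0,L_0)$ has no
extension with this property. It follows that
\begin{equation}\label{eq:total}
\theta(\sigma,b)\text{ is defined for all $b$ and all $\sigma$ with }
\sigma_0\sqsubseteq\sigma\sqsubseteq B.
\end{equation}
For otherwise some large $L'$ avoids $\E^*(\sigma,b)$, and
$(\sigma,L_0\cap L')$ is such an extension.

Let $d(n)$ be $n+1$ plus the maximum of all values and running times of
$\theta(\sigma,b)$ for $b\leq n$ and
$\sigma_0\sqsubseteq\sigma\sqsubseteq B\res n$, where $\max\emptyset=0$. By
\eqref{eq:total}, $d$ is total, $B$-computable and strictly increasing. We
claim that there is a strictly increasing computable sequence $(n_s)$ with
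$n_{s+1}>d(n_s)$ for infinitely many $s$. If not, every strictly increasing
computable sequence satisfies $n_s\leq d^{s}(s)$ for almost all $s$, where
$d^s$ is the $s$-fold iterate. Then $s\mapsto d^s(s)$ dominates all computable
functions, contrary to Lemma~\ref{lem:nothigh} and Theorem~\ref{thm:high}.

Fix such a sequence. We define a computable set $H$ that contains all $n_s$ and
at most one number strictly between $n_s$ and $n_{s+1}$. At step $s$, look for
the least code $\la\sigma,t\ra\leq s$, not used before, such that
$\theta(\sigma,n_s)$ halts within $n_{s+1}$ steps with a value below $n_{s+1}$.
If there is one, declare it used and put $\theta(\sigma,n_s)$ into $H$. Let $h$
enumerate $H$ in increasing order. If
$\sigma_0\sqsubseteq\sigma\sqsubseteq B$, then the halting requirement for
$\sigma$ is met at infinitely many steps, so every code $\la\sigma,t\ra$ is
eventually used. Hence for each such $\sigma$,
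\begin{equation}\label{eq:often}
h(n+1)=\theta(\sigma,h(n))\quad\text{for infinitely many }n.
\end{equation}

Finally, fix $l$. Let $D_{h,l}$ be the set of conditions whose stem $\sigma$
satisfies $(h(n),i)\in W_e^\sigma$ and $h(n+1)\in W_i$ for some $i$ and some
$n\geq l$. As $h$ is computable, there are only countably many sets of this
form. Let $(\sigma,L)$ be any term after $(\sigma_0,L_0)$, with $L$ $q$-large.
Choose $n\geq l$ as in \eqref{eq:often} with $h(n)\geq q$. By \eqref{eq:theta}
there is a $\tau\in\E(\sigma,h(n),h(n+1))$ from $L$, and then
$(\sigma\tau,L)\in D_{h,l}$. By genericity some term lies in $D_{h,l}$. Since
$l$ was arbitrary, $h$ is as required.
\end{proof}

Lemma~\ref{lem:chain} lets us run the classical diagonalization against
BC-learners~\cite{Barzdins,CaseSmith}, although the learners use an oracle and
the diagonal function may not.

\begin{theorem}\label{thm:notomni}
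$B$ lies in no $\Om_{k,m}$.
\end{theorem}
\begin{proof}
Suppose that $M_1,\dots,M_k\leq_T B$ witness $B\in\Om_{k,m}$. Say that a
program \emph{clashes} with a finite or infinite sequence $f$ if there are more
than $m$ arguments $x$ in the domain of $f$ on which it halts with a value
other than $f(x)$. Say that $M_i$ \emph{fails on} an infinite sequence $f$ if
$M_i(f\res n)$ clashes with $f$ for infinitely many $n$. In that case $M_i$
does not BC-learn $f$ with $m$ anomalies.

We show by induction on $t\leq k$ that there is a computable $g\in2^\omega$
such that at least $t$ of the learners fail on each finite variant of $g$ in
$2^\omega$. Which learners fail may depend on the variant. The case $t=0$ is
trivial, and the case $t=k$ is a contradiction.

Let $g$ work for some $t<k$. Divide $\omega$ into blocks
$J_x=[(m+1)x,(m+1)(x+1))$. For $f\in2^\omega$, let $f^x$ be the restriction of
$f$ to $J_0\cup\dots\cup J_x$ with the bits in $J_x$ flipped. Let $F_b$ be the
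finite set of binary sequences that agree with $g$ on all $J_x$ with $x>b$.
Let $V_{b,N}$ be the set of $x>b$ such that, for every $f\in F_b$, there are at
least $t+1$ indices $i$ for which
\[
M_i(f\res n)\text{ clashes with $f^x$ for some $n$ with }b\leq n\leq\min(N,x).
\]
This definition involves only finitely many outputs of the learners. So
$V_{b,N}$ is c.e., and $B$ computes a c.e.\ index for it from $b$ and~$N$.

For each $b$, the set $V_{b,N}$ is cofinite once $N$ is large enough. To see
this, let $f\in F_b$. There are $t$ learners that fail on $f$. Each of them
outputs, at some $n\geq b$, a program that clashes with $f$, and hence with
$f^x$ for almost all $x$. A further learner BC-learns $f$ with $m$ anomalies.
At some $n\geq b$ it outputs a program that agrees with $f$ on almost all
blocks. This program also clashes with $f^x$ for almost all~$x$.

By Lemma~\ref{lem:chain} there is a strictly increasing computable $h$ with
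$h(r+1)\in\bigcup_N V_{h(r),N}$ for infinitely many $r$. Let $\tilde g$ be $g$
with all blocks $J_{h(r)}$ flipped, and let $\tilde f$ be a finite variant of
$\tilde g$. Take any sufficiently large such $r$, and put $b=h(r)$ and
$x=h(r+1)$. Let $f\in F_b$ agree with $\tilde f$ on $J_0\cup\dots\cup J_b$.
Then $f^x\sqsubseteq\tilde f$ and $f\res x=\tilde f\res x$. So for at least
$t+1$ indices $i$, the program $M_i(\tilde f\res n)$ clashes with $\tilde f$
for some $n\geq b$. As $b$ can be arbitrarily large and there are only $k$
learners, at least $t+1$ of them fail on $\tilde f$. Thus $\tilde g$ works
for~$t+1$.
\end{proof}

\section{Forcing over a Scott set}\label{sec:scott}

Every $\Pi^0_3$ class of functions can be presented as
\[
\K=\{G\in\omega^\omega:\forall n\,\exists l\ (\text{no initial segment of $G$
lies in }U_{n,l})\},
\]
where the sets $U_{n,l}\subseteq\omega^{<\omega}$ are uniformly c.e.\ and
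closed under extension. We fix such a presentation for each~$\K$.

\begin{definition}
A stem $\sigma$ is \emph{$n$-good} for $\K$ if the family
$\{\tau:\sigma\tau\in U_{n,l}\}$ is avoidable for some $l$. Let
$\G(\sigma,n)=\{\tau:\sigma\tau\text{ is $n$-good}\}$. A condition
\emph{secures} $\K$ if $\G(\sigma,n)$ is unavoidable for every $n$ and every
stem $\sigma$ of one of its extensions.
\end{definition}

By Lemma~\ref{lem:definable}(i), the families $\G(\sigma,n)$ are
$\emptyset'$-c.e. This is what will allow a Scott set containing $\emptyset'$
to detect whether they are avoidable.

\begin{lemma}\label{lem:secure}
If $B$ is generic and some term of its sequence secures $\K$, then $B\in\K$.
\end{lemma}
\begin{proof}
Fix $n$, and let $(\sigma,L)$ be any later term. Since $\G(\sigma,n)$ is
unavoidable, there is a $\tau$ from $L$ such that $\sigma\tau$ is $n$-good.
So there are a number $l$ and a large $L'$ such that no function satisfying
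$(\sigma\tau,L\cap L')$ has an initial segment in $U_{n,l}$. By genericity some
term has this property for some~$l$.
\end{proof}

\begin{lemma}\label{lem:scott}
For every condition $c$ there is a BC-omniscient $A\in\omega^\omega$ such that
every $\Pi^0_3$ class containing $A$ is secured by an extension of~$c$.
\end{lemma}
\begin{proof}
By iterating the low basis theorem of Jockusch and Soare~\cite{JockuschSoare}
relative to $\emptyset'$, choose a Scott set $\Sc$ with $\emptyset'\in\Sc$ and
$\emptyset''\notin\Sc$. Let $c=(\sigma^*,L^*)$. Let $\PP$ consist of the
extensions of $c$ of the form $(\sigma,L^*\cap L)$, where $L\in\Sc$ is large.
This set contains $c$, and it is closed under lengthening the stem and under
intersecting with large sets from $\Sc$. Let $A$ be $\PP$-generic.

\emph{The oracle $A$ is BC-omniscient.}
By Lemma~\ref{lem:large}(ii), fix $\beta$ such that $L^*$ contains all items
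whose base extends $\beta$. We verify Theorem~\ref{thm:criterion} for the
classes $R_j$ with $j$ in the range of $A$. Let $X\in[\beta]$ be computable.

The set of items that $X$ does not refute is $1$-large and $\Pi^0_1$, so it
lies in $\Sc$. By genericity, it contains all but finitely many entries of $A$.
This gives~(a).

For (b), it suffices to show that for every large $L\in\Sc$, the set
$L^*\cap L$ contains an item with guess $X$. By genericity such an item then
occurs in $A$. Let $L$ be $q$-large with witnesses $X_1,\dots,X_q$. Choose
$\alpha$ of length at least $q$, with $\beta\sqsubseteq\alpha\sqsubseteq X$,
such that no witness other than $X$ extends $\alpha$. Let $a$ be a computable
injection such that
\[
\varphi_{a(e)}(x)=
\begin{cases}
X(x)&\text{if $W_e$ has an element greater than $x$,}\\
\text{undefined}&\text{otherwise,}
\end{cases}
\]
and let $j_e=\la\alpha,a(e)\ra$. All these items lie in $L^*$. Their guesses
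are initial segments of $X$, so no witness refutes them. If $W_e$ is finite,
then the guess of $j_e$ is finite, and $j_e\in L$ by (L2). If $W_e$ is infinite
and $j_e$ is never frozen, then the guess of $j_e$ is $X$. Only finitely many
$j_e$ are frozen. So if $L$ contained no $j_e$ with guess $X$, we would have
\[
j_e\in L\iff W_e\text{ is finite}
\]
for almost all $e$. This gives $\emptyset''\leq_T L$, which is impossible since
$L\in\Sc$.

\emph{The $\Pi^0_3$ classes containing $A$ can be secured.}
Let $A\in\K$. Let $D$ be the set of $(\sigma,L)\in\PP$ such that $L$ avoids
$\G(\sigma,n)$ for some $n$.

Suppose that a term of the sequence defining $A$ lies in $D$, by way of $n$.
Then no later term has an $n$-good stem. So for every $l$, every later term has
an extension in $\PP$ with stem in $U_{n,l}$. By genericity $A$ has an initial
segment in $U_{n,l}$ for every $l$, contrary to $A\in\K$.

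Hence some term $(\sigma_0,L_0)$ has no extension in $D$. We claim that it
secures $\K$. Otherwise $\G(\sigma,n)$ is avoidable for some $n$ and some
$\sigma=\sigma_0\tau$ with $\tau$ from $L_0$. This family is
$\emptyset'$-c.e., so by Lemma~\ref{lem:definable}(iii) it is avoided by a
large $L'\in\Sc$. Then $(\sigma,L_0\cap L')$ is an extension of
$(\sigma_0,L_0)$ in $D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\C\subseteq2^\omega$ is $\Sigma^0_4$, then the functions whose graph lies
in $\C$ form a union of $\Pi^0_3$ classes $\K^{\C}_0,\K^{\C}_1,\dots$.

(i) Let $B$ be generic. By Theorem~\ref{thm:notomni} it lies in no $\Om_{k,m}$.
Let $\C\supseteq\Om$ be $\Sigma^0_4$. For any condition $c$, the oracle given
by Lemma~\ref{lem:scott} lies in some $\K^\C_e$, and so an extension of $c$
secures $\K^\C_e$. Thus the conditions that secure some $\K_e^\C$ are dense.
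There are only countably many classes $\C$, so genericity and
Lemma~\ref{lem:secure} give $B\in\C$ for all of them.

(ii) Let $A$ be given by Lemma~\ref{lem:scott}, for any $c$. If $A$ lies in a
$\Sigma^0_4$ class $\C$, then some condition secures some $\K^\C_e$. A generic
that starts from this condition lies in $\C$ by Lemma~\ref{lem:secure}, and in
no $\Om_{k,m}$ by Theorem~\ref{thm:notomni}.

Finally, $\Om_{k,m}$ is $\Sigma^0_5$ by Proposition~\ref{prop:upper}. If it
were $\Pi^0_5$, it would be an intersection of $\Sigma^0_4$ classes, each of
which includes $\Om$. It would then contain the oracle from~(i), which it does
not.
\end{proof}

\end{document}
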